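# Auslander–Reiten triangles over regular and Gorenstein local rings: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Puthenpurakal proved that a commutative Noetherian local ring is regular if and only if its derived category of complexes with finite length cohomology has Auslander–Reiten triangles. We give a short, direct proof. One implication is a comparison of degrees. The other uses only that $\operatorname{Ext}^*_A(k,A)$ is concentrated in one degree. The same method shows that the perfect complexes with finite length cohomology have Auslander–Reiten triangles if and only if the ring is Gorenstein. This proves a conjecture of Puthenpurakal.

## 1. Introduction

Throughout, $(A,\mathfrak m,k)$ is a commutative Noetherian local ring. It need not be complete or Henselian, and it need not contain a field. Let
$$\mathcal D=D^b_f(\operatorname{mod}A),\qquad \mathcal P=K^b_f(\operatorname{proj}A)$$
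be the subcategories of $D^b(\operatorname{mod}A)$ and $K^b(\operatorname{proj}A)$ formed by the complexes with finite length cohomology. We abbreviate Auslander–Reiten to AR.

Our main purpose is to give a simple proof of the following analogue of a theorem of Happel [H1, H2].

**Theorem A** (Puthenpurakal [P, Theorem 1.1]). *The ring $A$ is regular if and only if $\mathcal D$ has AR triangles.*

One more short argument gives a second theorem.

**Theorem B.** *The following are equivalent.*

1. *$A$ is Gorenstein.*
2. *$\mathcal P$ has AR triangles.*
3. *$\mathcal P$ contains at least one left or right AR triangle.*

### Previous work

To my knowledge, the only proof of Theorem A in the literature is the one in [P].

For a regular ring, [P, §§4–5] constructs a right Serre functor by Matlis duality. It proves that this functor is dense by two inductions and a passage to the completion. It then applies the theorem of Reiten and Van den Bergh [RV, Theorem I.2.4], which equates the existence of AR triangles with the existence of a Serre functor.

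For the converse, [P, §§7–8] constructs filtrations of Tate's DG algebra resolutions. It uses theorems of Gulliksen and Schoeller and treats complete intersections separately.

A shorter route to the existence half is available in Benson–Iyengar–Krause–Pevtsova [BIKP, §7]. They derive Serre duality on $\mathcal P$ for a Gorenstein ring from local duality (their Example 7.5), and they obtain AR triangles from Serre functors. See also [Mo, Proposition 8.1] for the Serre functor of $\mathcal P$.

Thus (1)⇒(2) in Theorem B is known; for complete rings it is also [P, Theorem 1.2]. For complete rings, (2)⇒(1) is [P, Conjecture 1.4]. It is proved in [P, Theorem 1.5] when $A$ is in addition Cohen–Macaulay or of dimension one.

### What is new

* The DG algebra argument of [P, §§7–8] is replaced by the few lines of Section 3.
* Section 4 constructs the left and right AR triangles at once. Unlike the two routes above, it needs no injective hull, local cohomology, completion or general theorem on Serre functors. The one duality formula it uses is proved directly by truncation, and the locality of endomorphism rings is also proved directly.
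* The implication (3)⇒(1) of Theorem B proves [P, Conjecture 1.4] without completeness and from a single triangle. I know of no earlier proof of the conjecture.

Several ingredients are classical. Lemma 1 appears in the proofs of [RV, Proposition I.2.3] and [C, Proposition 2.8], where it is used to build Serre duality; here we apply it directly. Lemma 2 is a version of Fitting's lemma, and Lemma 3 is a form of local duality. Choosing the connecting morphism by a functional that kills the radical goes back to Happel [H1]. All of these are proved below, and no result of [P] is used.

## 2. Conventions

We use cohomological grading. As usual, free resolutions identify $\mathcal D$ with the full subcategory of $D(\operatorname{Mod}A)$ consisting of the complexes whose total cohomology has finite length. We write $\operatorname{Hom}$ for morphisms in $D(\operatorname{Mod}A)$ and $\mathcal Hom$ for the Hom complex, and we put $X^*=\mathcal Hom(X,A)$.

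Recall that $\operatorname{Hom}(U,V)=0$ if $U$ has cohomology only in degrees $<n$ and $V$ has cohomology only in degrees $\ge n$. In particular,
$$\operatorname{Hom}(U[i],V)=0\quad\text{for }U,V\in\mathcal D\text{ and }i\gg0. \tag{2.1}$$

A *finite free complex* is a bounded complex of finitely generated free modules. We regard $\mathcal P$ as the thick subcategory of $\mathcal D$ of objects isomorphic to finite free complexes. A finite free complex lies in $\mathcal P$ exactly when it becomes contractible at every nonmaximal prime. Hence $\mathcal P$ is stable under $(-)^*$ and under tensoring with any finite free complex.

Let $\mathcal T$ be $\mathcal D$ or $\mathcal P$. By induction on the length of cohomology, every object of $\mathcal T$ is a finite direct sum of indecomposables. Call a **nonzero** morphism $h\colon X\to Z$ between indecomposables of $\mathcal T$

* *right AR* if $ht=0$ for every non-isomorphism $t\colon W\to X$ with $W\in\mathcal T$ indecomposable;
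* *left AR* if $sh=0$ for every non-isomorphism $s\colon Z\to W$ with $W\in\mathcal T$ indecomposable.

A *right AR triangle ending at $X$* is a triangle $Z[-1]\to E\to X\xrightarrow{h}Z$ with $h$ right AR. A *left AR triangle starting at $Z$* is a triangle $X\xrightarrow{h}Z\to E\to X[1]$ with $h$ left AR. The category *has AR triangles* if a right one ends, and a left one starts, at each indecomposable. These are the definitions of [P, §3]. Since every morphism extends to a triangle, we only need to consider $h$.

The proof of Theorem A uses two textbook facts.

* If $k$ has finite projective dimension, then $A$ is regular (Auslander–Buchsbaum–Serre; see [BH, Theorem 2.2.7]).
* If $A$ is regular of dimension $d$, then the Koszul complex on a regular system of parameters is a self-dual free resolution of $k$. Consequently $\mathcal D=\mathcal P$, and
$$\operatorname{Ext}^i_A(k,A)\ne0\iff i=d. \tag{2.2}$$

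## 3. AR triangles force regularity

**Lemma 1.** *Let $h\colon X\to Z$ be a morphism in $\mathcal T$.*

*(a) If $h$ is right AR, it factors through every nonzero morphism $f\colon X\to Y$ in $\mathcal T$.*

*(b) If $h$ is left AR, it factors through every nonzero morphism $f\colon Y\to Z$ in $\mathcal T$.*

*Proof.* (a) Take a triangle $W\xrightarrow{t}X\xrightarrow{f}Y\to W[1]$, and write $W=\bigoplus W_j$ with each $W_j$ indecomposable. No component $t_j\colon W_j\to X$ is an isomorphism, because $ft_j=0$ and $f\neq0$. Hence $ht=0$, so $h$ factors through $f$. For (b), reverse the arrows. ∎

**Proof of the "if" part of Theorem A.** The object $k$ is indecomposable, so there is a right AR morphism $h\colon k\to Z$ in $\mathcal D$. If $\operatorname{Ext}^i_A(k,k)\neq0$, then Lemma 1 factors the nonzero morphism $h$ as
$$k\longrightarrow k[i]\longrightarrow Z.$$
By (2.1) this is impossible for $i\gg0$. So $\operatorname{Ext}^i_A(k,k)=0$ for $i\gg0$. Thus the minimal free resolution of $k$ is finite, and $A$ is regular. ∎

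## 4. Construction of AR triangles

**Lemma 2.** *If $X\in\mathcal D$ is indecomposable, then $\operatorname{End}(X)$ is a local ring.*

*Proof.* We show that $f$ or $1-f$ is invertible for each endomorphism $f$. Replacing $X$ by a free resolution, we may assume that $f$ is a chain map. Then $X$ is a complex of $A[z]$-modules, with $z$ acting as $f$.

The $A[z]$-module $H^*(X)$ has finite length. It is therefore the direct sum of its localizations at the finitely many maximal ideals $\mathfrak n$ in its support. Since localization is exact, $X\to\bigoplus_{\mathfrak n}X_{\mathfrak n}$ is a quasi-isomorphism, and each summand is a nonzero object of $\mathcal D$. So there is only one $\mathfrak n$. One of $z$ and $1-z$ lies outside $\mathfrak n$, and hence acts bijectively on $H^*(X)$. ∎

For the rest of this section, assume that (2.2) holds for some $d$. By induction on length, $\operatorname{Ext}^i_A(M,A)=0$ for every finite length module $M$ and every $i\ne d$. Hence
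$$M^\dagger:=\operatorname{Ext}^d_A(M,A)$$
is an exact contravariant functor of the finite length module $M$. Also $k^\dagger\neq0$.

**Lemma 3.** *For $X,Y\in\mathcal P$, the module $\operatorname{Hom}(X,Y)$ has finite length, and there is an isomorphism*
$$\operatorname{Hom}(Y,X[d])\cong\operatorname{Hom}(X,Y)^\dagger$$
*natural in $X$ and $Y$.*

*Proof.* Take $X$ and $Y$ finite free, and put $C=\mathcal Hom(X,Y)\cong X^*\otimes Y$. Then $C\in\mathcal P$, so $H^0(C)=\operatorname{Hom}(X,Y)$ has finite length. Put $T=\operatorname{Hom}(-,A[d])$. Since $C^*\cong\mathcal Hom(Y,X)$ naturally, we have
$$T(C)\cong H^d(C^*)\cong\operatorname{Hom}(Y,X[d]),\qquad T(H^0C)=\operatorname{Hom}(X,Y)^\dagger .$$
It suffices to show that $T$ inverts the two natural maps
$$C\longleftarrow\tau_{\le0}C\longrightarrow H^0C.$$

We have $T(M[j])=\operatorname{Ext}_A^{d-j}(M,A)=0$ for $M$ of finite length and $j\ne0$. By the truncation triangles, $T$ therefore kills every object of $\mathcal D$ with $H^0=0$. The cones of our two maps have cohomology in degrees $\ge1$ and $\le-2$, respectively. So each cone $B$ satisfies $T(B)=T(B[-1])=0$, and $T$ inverts both maps. ∎

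**Proposition 4.** *If (2.2) holds, then $\mathcal P$ has AR triangles.*

*Proof.* Let $X\in\mathcal P$ be indecomposable. By Lemma 2, the non-units form a proper submodule of the finite length $A$-module $\operatorname{End}(X)$. So there is an $A$-linear surjection $\lambda\colon\operatorname{End}(X)\to k$ that kills all non-units. It induces an injection
$$\lambda^\dagger\colon k^\dagger\hookrightarrow\operatorname{End}(X)^\dagger\cong\operatorname{Hom}(X,X[d]).$$
Let $h\colon X\to X[d]$ be a nonzero element of the image.

Let $W\in\mathcal P$ be indecomposable, and let $t\colon W\to X$ and $s\colon X\to W$ be non-isomorphisms. Then $t$ is not a split epimorphism and $s$ is not a split monomorphism. Hence the maps
$$t_*\colon\operatorname{Hom}(X,W)\to\operatorname{End}(X),\quad u\mapsto tu,$$
$$s^*\colon\operatorname{Hom}(W,X)\to\operatorname{End}(X),\quad v\mapsto vs$$
take values in the non-units. Thus $\lambda t_*=0$ and $\lambda s^*=0$. By the naturality in Lemma 3,
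$$ht=(t_*)^\dagger(h)\in\operatorname{im}\big((\lambda t_*)^\dagger\big)=0,\qquad s[d]\,h=(s^*)^\dagger(h)\in\operatorname{im}\big((\lambda s^*)^\dagger\big)=0.$$

So $h$ is both right AR and left AR. It gives a right AR triangle
$$X[d-1]\to E\to X\xrightarrow{h}X[d]$$
ending at $X$, and $h[-d]$ gives a left AR triangle starting at $X$. ∎

**Proof of the "only if" part of Theorem A.** If $A$ is regular, then (2.2) holds and $\mathcal D=\mathcal P$. Apply Proposition 4. ∎

This completes the proof of Theorem A.

## 5. Proof of Theorem B

We use Bass's standard characterizations [Ma, Theorem 18.1]: $A$ is Gorenstein if and only if $\operatorname{Ext}^i_A(k,A)=0$ for $i\gg0$, and in that case (2.2) holds with $d=\dim A$. Let $K$ be the Koszul complex on a finite generating set of $\mathfrak m$. It is a nonzero object of $\mathcal P$.

Proposition 4 gives (1)⇒(2). The implication (2)⇒(3) holds because $K$ has an indecomposable summand.

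Assume (3). The duality $(-)^*$ of $\mathcal P$ exchanges right and left AR morphisms, so there is a left AR morphism $h\colon X\to Z$ in $\mathcal P$. We would like to argue as in Section 3, but $k$ need not lie in $\mathcal P$. We therefore truncate its resolution, as Happel does in [H2], and tensor with $K$.

**Step 1: $\operatorname{Hom}(k,Z[i])=0$ for $i\gg0$.**

Suppose that $f\colon k\to Z[i]$ is nonzero. Let $F$ be the minimal free resolution of $k$. For $n\geq 0$, let $F'\subseteq F$ be the subcomplex of terms in degrees $\ge-n$, with augmentation $\varepsilon\colon F'\to k$. The quotient $F/F'$ lies in degrees $<-n$, so we may choose $n$ with $\operatorname{Hom}(F/F',Z[i])=0$. The triangle $F'\to k\to F/F'\to F'[1]$ then shows that $f\varepsilon\neq0$.

Let $\pi\colon K\to k$ be the augmentation. The chain map
$$q=\varepsilon\otimes\pi\colon\ F'\otimes_AK\longrightarrow k\otimes_Ak=k$$
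restricts to $\varepsilon$ on the subcomplex $F'\otimes K^0=F'$. Hence $fq\neq0$.

Since $F'\otimes K\in\mathcal P$, Lemma 1(b) shows that the left AR morphism $h[i]$ factors through $fq$. In particular it factors through $k$, so $\operatorname{Hom}(X[i],k)\neq0$. By (2.1) this is impossible for $i\gg0$.

**Step 2: $\operatorname{Ext}^i_A(k,A)=0$ for $i\gg0$.**

This is a standard computation (compare Foxby [F]). Take $Z$ to be a minimal finite free complex, so that its differentials have entries in $\mathfrak m$. Let $A\to I$ be an injective resolution. Then $Z\to I\otimes_AZ$ is a quasi-isomorphism to a bounded below complex of injectives, and
$$\mathcal Hom(k,I\otimes_AZ)\cong\mathcal Hom(k,I)\otimes_AZ .$$
Since $\mathfrak m$ annihilates $\mathcal Hom(k,I)$, the differential of $Z$ acts as zero on the right-hand side. Taking cohomology gives
$$\operatorname{Hom}(k,Z[i])\cong\bigoplus_j\operatorname{Ext}^{i-j}_A(k,A)\otimes_AZ^j .$$
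Some $Z^j$ is a nonzero free module. By Step 1, $\operatorname{Ext}^i_A(k,A)=0$ for $i\gg0$. So $A$ is Gorenstein. ∎

## References

[BIKP] D. Benson, S. B. Iyengar, H. Krause and J. Pevtsova, *Local duality for representations of finite group schemes*, Compos. Math. 155 (2019), 424–453; arXiv:1611.04197.

[BH] W. Bruns and J. Herzog, *Cohen–Macaulay Rings*, revised edition, Cambridge University Press, 1998.

[C] X.-W. Chen, *Generalized Serre duality*, J. Algebra 328 (2011), 268–286; arXiv:math/0610258.

[F] H.-B. Foxby, *Isomorphisms between complexes with applications to the homological theory of modules*, Math. Scand. 40 (1977), 5–19.

[H1] D. Happel, *On the derived category of a finite-dimensional algebra*, Comment. Math. Helv. 62 (1987), 339–389.

[H2] D. Happel, *Auslander–Reiten triangles in derived categories of finite-dimensional algebras*, Proc. Amer. Math. Soc. 112 (1991), 641–648.

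[Ma] H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1989.

[Mo] K. Matsumoto, *Quasi-F-split heights and derived Morita invariance*, arXiv:2611.20424 (2026).

[P] T. J. Puthenpurakal, *On a generalization of two results of Happel to commutative rings*, arXiv:2208.12137 (2022).

[RV] I. Reiten and M. Van den Bergh, *Noetherian hereditary abelian categories satisfying Serre duality*, J. Amer. Math. Soc. 15 (2002), 295–366; arXiv:math/9911242.
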